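\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\def\C{\mathbb C}
\def\P{\mathbb P}
\def\O{\Omega}
\def\e{\varepsilon}
\def\oli{\overline}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{NON COMPACT BOUNDARIES WHICH AVOID\\ A SUBVARIETY OF HIGHER CODIMENSION}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a closed, oriented, maximally complex $(2m+1)$-submanifold $M$ of $\C^n$, $m\geq1$, bounds a holomorphic chain as soon as its distance from some analytic set of codimension $m$ is positive and tends to infinity. The codimension is optimal. If $M$ lies in the smooth boundary of a pseudoconvex domain, it bounds a subvariety of the domain, smooth near $M$, exactly when it is nowhere complex tangential. No positivity of the Levi form is needed.
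\end{abstract}

\section{Introduction}

The \emph{boundary problem} asks which smooth $(2m+1)$-real submanifolds $M$ of a complex manifold bound a complex variety of dimension $m+1$.

For compact $M\subset\C^n$ the answer is due to Wermer \cite{W} when $m=0$, and to Harvey and Lawson \cite{HL} in general: if $m\geq1$, an oriented $M$ bounds a holomorphic chain if and only if it is maximally complex. Compact submanifolds of $\C\P^n\setminus\C\P^r$ were treated in \cite{HL2}, and those of $q$-convex manifolds by Koziarz and Sarkis \cite{KS}. Baracco \cite{B1,B2} gave a different proof of the Harvey--Lawson theorem. He also showed that a compact $M$ which lies in a pseudoconvex boundary, without complex tangencies, bounds a variety with isolated singularities. Non compact $M$ are allowed by Dolbeault and Henkin \cite{DH}, Dinh \cite{D} and Sarkis \cite{Sa}, provided that $M$ is cut in compact curves by linear subspaces or by the fibres of a projection.

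Della Sala and Saracco \cite[Theorem 1.1]{DS} considered a closed maximally complex submanifold $M$ of the boundary of an unbounded pseudoconvex domain $\O\subset\C^n$. They proved that $M$ bounds a subvariety of $\O$ with isolated singularities under two hypotheses. The first is that the Levi form of $b\O$ has $n-m$ positive eigenvalues along $M$. The second goes back to Lupacciolu \cite{L}:
\begin{enumerate}
\item[$(\star)$] the closure of $M$ in $\C\P^n$ misses an algebraic hypersurface.
\end{enumerate}
In \cite{DS2} they dropped $(\star)$ and obtained a variety in a part of $\O$. That part is swept out by compact level sets of holomorphic functions.

The aim of this paper is to obtain a global solution with no hypothesis on the eigenvalues, and with much less than $(\star)$. Consider, for $1\leq q\leq m$, the conditions
\begin{enumerate}
\item[$(P_q)$] the closure of $M$ in $\C\P^n$ misses an algebraic set of codimension $q$;
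\item[$(D_q)$] there is an analytic set $V\subset\C^n$ of codimension $q$ such that $M\cap V=\emptyset$ and $\dist(z,V)\to\infty$ as $z\to\infty$ in $M$.
\end{enumerate}
The set $V$ may be singular or transcendental, and it need not be a complete intersection. We work with a still weaker condition $(\star_q)$, invariant under automorphisms of $\C^n$ (see Definition \ref{def}). By Proposition \ref{cond},
$$(\star)=(P_1),\qquad (P_q)\Longrightarrow(D_q)\Longrightarrow(\star_q)\Longrightarrow(\star_m).$$

The proof has three parts. We first attach a complex strip to $M$ near each point. Then we solve the boundary problem for the product $M\times V$. The reason is that $|z-v|^{-2}$ has just the convexity required by Rothstein's extension theorem for varieties bounded by $M\times V$, whatever $V$ is. Finally we use an irreducible $V$ to return from $M\times V$ to $M$. The use of strips followed by Rothstein's theorem is Baracco's scheme for compact $M$ \cite{B2}. The passage to the product, which is the main new step, is in the spirit of the diagonal argument of Fulton and Hansen \cite{FH}.

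Here is the main theorem. The notation $bW=M$ includes smoothness of $\oli W$ near $M$.

\begin{theorem}\label{main}
Let $\O\subset\C^n$ be a pseudoconvex domain with smooth boundary, and let $M$ be a closed maximally complex $(2m+1)$-real submanifold of $b\O$. Assume that $M$ satisfies $(\star_q)$ for some $1\leq q\leq m$; for instance, that it satisfies $(P_q)$ or $(D_q)$. Then the following are equivalent:
\begin{enumerate}
\item[\emph{(i)}] there is an $(m+1)$-complex subvariety $W$ of $\O$ with $bW=M$;
\item[\emph{(ii)}] $T_p(M)\not\subset H_p(b\O)$ for every $p\in M$.
\end{enumerate}
When they hold, exactly one such $W$ has no irreducible component closed in $\C^n$, and for this one $\dim\Sing W\leq q-1$.
\end{theorem}

The eigenvalue hypothesis of \cite{DS} implies (ii), by the first lemma of \cite[Section 3]{DS}. So their theorem is contained in the case $q=1$. The same proof works without any ambient domain.

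\begin{theorem}\label{chain}
Let $M$ be a closed, oriented, maximally complex $(2m+1)$-real submanifold of $\C^n$, $m\geq1$. Assume that $M$ satisfies $(\star_m)$ with $\O=\C^n$; for instance, that it satisfies $(P_m)$ or $(D_m)$. Then $M$ is the boundary, in the sense of currents, of a holomorphic $(m+1)$-chain of $\C^n\setminus M$ with locally finite mass in $\C^n$.
\end{theorem}

Both theorems become false in codimension $m+1$. For Theorem \ref{main} this happens even with $\O$ strongly pseudoconvex, $M$ connected and real analytic, and $V$ linear (Example \ref{E1}). In particular $(\star)$ cannot simply be removed from the theorem of \cite{DS}. Neither requirement in $(D_m)$ can be omitted (Example \ref{E2}), and the bound on the singular locus is attained (Example \ref{E3}). We do not claim that $(\star_m)$ is necessary for a given $M$ to bound, and we do not consider $m=0$.

\section{Definitions and Notations}

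Smooth means $C^\infty$, and submanifolds need not be connected. We write $H_p(M)=T_p(M)\cap iT_p(M)$. A submanifold $M$ of dimension $2m+1$ is \emph{maximally complex} if $\dim_\C H_p(M)=m$ for all $p$. We always assume $m\geq1$.

A \emph{holomorphic $l$-chain} of an open set $O$ is a current $\sum n_j[A_j]$, where $n_j\in\mathbb Z$ and the $A_j$ form a locally finite family of irreducible closed analytic subsets of $O$ of dimension $l$. Being a holomorphic chain is a local property.

A \emph{strip} at $p\in M$ is a smooth submanifold with boundary $\Sigma$, closed in a neighborhood $O$ of $p$, whose boundary is $M\cap O$ and whose interior is a complex manifold. If $M$ is oriented, $[\Sigma]$ denotes integration over $\Sigma$, with the sign for which the boundary is $[M]$.

Let $X\subset\C^n$ be open and let $W$ be a subvariety of $\O\cap X$ of pure dimension $m+1$. We write $bW=M$ \emph{in $X$} if the closure of $W$ in $X$ is $W\cup M$ and is a strip near each point of $M$. We omit ``in $X$'' when $X=\C^n$, here and in the next definition.

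\begin{definition}\label{def}
Let $\O\subset\C^n$ be a pseudoconvex domain, possibly $\C^n$, and let $M\subset\oli\O$ be a closed submanifold of $X$. We say that $M$ satisfies $(\star_q)$ \emph{in $X$} if there are an irreducible analytic set $V$ of dimension $d\geq0$ in some $\C^k$, and a continuous function $\psi:\C^n\times\C^k\to(-\infty,+\infty]$, smooth where it is finite, such that:
\begin{enumerate}
\item[(a)] for $(z,v)\in\oli\O\times V$, we have $\psi(z,v)>0$ if and only if $z\in X$;
\item[(b)] the Levi form of $\psi$ has at most $q+d-1$ negative eigenvalues at each point of $\oli\O\times V$ where $0<\psi<\infty$;
\item[(c)] $M\times V$ is tame.
\end{enumerate}
Here a set $Y\subset\oli\O\times V$ is called \emph{tame} if $0<\psi<\infty$ on $Y$ and $Y\cap\{\psi\geq c\}$ is compact for every $c>0$.
\end{definition}

For $X=\C^n$, (c) says that $\psi$ is finite on $M\times V$ and tends to $0$ at infinity on it. The basic example is $\psi(z,v)=|z-v|^{-2}$. We put
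$$N=n+k,\qquad x=(z,v)\in\C^N,\qquad F=\oli\O\times V.$$
The following maximum principle will be used several times.

\begin{lemma}\label{max}
Let $Y\subset F$ and $c>0$. Assume that $Y\cap\{\psi\geq c\}$ is compact and that $\psi$ is finite on it. Assume also that through each point of $Y\cap\{\psi>c\}$ there passes an analytic germ of dimension at least $q+d$ contained in $Y$. Then $\psi\leq c$ on $Y$. In particular, a tame set which contains such a germ at each of its points is empty.
\end{lemma}

\begin{proof}
Otherwise, for small $\e>0$, the maximum of $\varphi=\psi+\e|x|^2$ over $Y\cap\{\psi\geq c\}$ is attained at a point $x_0$ with $\psi(x_0)>c$. By (b), $\varphi$ is strictly plurisubharmonic near $x_0$ on an affine subspace through $x_0$ of codimension at most $q+d-1$. This subspace meets the germ at $x_0$ in an analytic set of positive dimension. On that set $\varphi$ cannot have a local maximum.
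\end{proof}

\section{The Local and Semi Global Results}\label{local}

In this section and the next, $M$ is a closed maximally complex $(2m+1)$-submanifold of $X$, and we are in one of two cases:
\begin{enumerate}
\item[(A)] $\O=\C^n$ and $M$ is oriented;
\item[(B)] $\O$ is pseudoconvex with smooth boundary, $M\subset b\O$, and $T_p(M)\not\subset H_p(b\O)$ for all $p\in M$.
\end{enumerate}
A strip is \emph{admissible} if its interior lies in $\O$. Our goal is to find an admissible strip at every point of $M$.

Fix $p\in M$ and choose affine coordinates with $p=0$ and $T_p(M)+iT_p(M)=\C^{m+1}\times\{0\}$. Near $p$, the projection to $\C^{m+1}$ maps $M$ diffeomorphically onto a real hypersurface $S$ of a small ball $U$. The inverse $g:S\to M$ is a $CR$ map. Let $U^\pm$ be the two sides of $S$. The tangent space at $g(a)$ of any strip is $T_{g(a)}(M)+iT_{g(a)}(M)$. Hence the strips at $g(a)$ are the images of the holomorphic extensions of $g$ to one side of $S$ near $a$, smooth up to $S$.

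A holomorphic function on $U^\pm$ \emph{extends across} $a\in S$ if, near $a$, it is the restriction of a function holomorphic in a full neighborhood of $a$. We use two classical facts.
\begin{itemize}
\item (Jump formula \cite{AH}.) After shrinking $U$, we can write $g=u^+-u^-$ on $S$, with $u^\pm$ holomorphic and bounded on $U^\pm$ and smooth up to $S$.
\item (Tr\'epreau \cite{T}.) If $S$ contains no germ of complex hypersurface through $0$, then one of the two sides has the property that all its holomorphic functions extend across $0$.
\end{itemize}
By the jump formula and Morera's theorem,
\begin{equation}\label{jump}
g\text{ extends to }U^\pm\text{ near }a\quad\Longleftrightarrow\quad u^\mp\text{ extends across }a.
\end{equation}

\begin{lemma}\label{side}
In case \emph{(B)}, we can shrink $U$ and label the sides so that $U^+$ is pseudoconvex and the admissible strips are exactly those which lie over $U^+$.
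\end{lemma}

\begin{proof}
Extend $u^\pm$ smoothly to $U$ and let $\widetilde g$ be their difference. Then $\oli\partial\widetilde g$ vanishes to infinite order on $S$. Let $\rho$ be a defining function of $\O$ and put $r=\rho\circ\widetilde g$, so that $r=0$ on $S$. The complex space $T_p(M)+iT_p(M)$ is not contained in $H_p(b\O)$, hence not in $T_p(b\O)$. So $dr(0)\neq0$, and we may take $U^+=\{r<0\}$.

Along $S$ the Levi form of $r$ is the pull-back of that of $\rho$, so $U^+$ is pseudoconvex. A one-sided holomorphic extension $\widehat g$ of $g$ has the same differential as $\widetilde g$ along $S$. Therefore $\rho\circ\widehat g=r+O(r^2)$, which has the sign of $r$ near $S$.
\end{proof}

Two strips over the same side coincide near $p$. So in case (B) the germ of an admissible strip is unique. In case (A), two strips over opposite sides form a complex manifold, by Morera's theorem, and they induce opposite orientations on $M$. Thus in both cases, once $M$ is oriented,
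\begin{equation}\label{diff}
[\Sigma]-[\Sigma']\ \text{ is, near $p$, a holomorphic chain supported in }\O
\end{equation}
for any two admissible strips $\Sigma,\Sigma'$ at $p$.

The next lemma is a simple case of the propagation theorem of Hanges and Treves \cite{HT}.

\begin{lemma}\label{prop}
Let $u$ be a bounded holomorphic function on one side of $S$, and let $A\subset S$ be a connected complex manifold. If $u$ extends across one point of $A$, then it extends across all of them.
\end{lemma}

\begin{proof}
Let the side be $U^-$. Let $A_0$ be the open set of points of $A$ across which $u$ extends, and let $a\in A\cap\oli{A_0}$. Denote by $\nu$ the unit normal at $a$ pointing into $U^-$. Choose a holomorphic disc $\alpha:\oli\Delta\to A$ with $\alpha(0)=a$ and $\alpha(1)\in A_0$. If the disc is small enough, then for all small $t>0$ the balls of radius $t/2$ about the points $\alpha(\zeta)+t\nu$ lie in $U^-$.

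For a unit vector $e$, let $c_j(\zeta)$ be the $j$-th Taylor coefficient of $\lambda\mapsto u(\alpha(\zeta)+t\nu+\lambda e)$. It is holomorphic in $\zeta$. Cauchy's estimates give $|c_j|\leq C(t/2)^{-j}$ on $b\Delta$, and $|c_j|\leq C\delta^{-j}$ on an arc of length $2\pi\theta$ about $1$. The positive constants $C,\delta,\theta$ do not depend on $t,e,j$. Hence
$$|c_j(0)|\leq C\left((t/2)^{1-\theta}\delta^\theta\right)^{-j}.$$
For small $t$ we have $(t/2)^{1-\theta}\delta^\theta>2t$. So the expansion of $u$ in homogeneous polynomials at $a+t\nu$ converges on the ball of radius $2t$. This ball contains $a$ and meets $U^-$ in a connected set. Thus $a\in A_0$.
\end{proof}

\begin{corollary}[Existence of strips]\label{strips}
If $M$ satisfies $(\star_q)$ in $X$ with $q\leq m$, then there is an admissible strip at every point of $M$.
\end{corollary}

\begin{proof}
The set $E$ of points without an admissible strip is closed in $M$, so $E\times V$ is tame. Let $p\in E$. By \eqref{jump} and Lemma \ref{side}, $u^-$ does not extend across $0$. The side $U^+$ also carries a function which does not extend across $0$. In case (A) this is a component of $u^+$, and in case (B) it exists because $U^+$ is pseudoconvex.

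By Tr\'epreau's theorem, $S$ contains a connected complex hypersurface $A$ through $0$. By Lemma \ref{prop} and \eqref{jump}, an admissible strip at a point of $g(A)$ would give one at $p$. So $g(A)\subset E$. Since $g$ is $CR$, $g(A)$ is a complex manifold of dimension $m$. Therefore $E\times V$ contains a germ of dimension $m+d$ at each of its points, and it is empty by Lemma \ref{max}.
\end{proof}

In case (B) we orient $M$ from now on as the boundary of its admissible strips.

\section{The Global Result}

Both theorems of the Introduction will follow from the next one.

\begin{theorem}\label{global}
In case \emph{(A)} or \emph{(B)}, let $M$ satisfy $(\star_q)$ in $X$ with $q\leq m$. Then there is a current $T_0$ on $X$ such that:
\begin{enumerate}
\item[\emph{(i)}] on $X\setminus M$, $T_0$ is a holomorphic $(m+1)$-chain supported in $\O$;
\item[\emph{(ii)}] near each $p\in M$, $T_0=[\Sigma]+Z$, where $\Sigma$ is an admissible strip and $Z$ is a holomorphic $(m+1)$-chain of a full neighborhood of $p$, supported in $\O$;
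\item[\emph{(iii)}] $(\supp T_0)\times V$ is tame.
\end{enumerate}
\end{theorem}

Put $s=m+d$ and $\Gamma=M\times V$. By a \emph{chain} on an open set $O\subset\C^N$ we shall mean a holomorphic $(s+1)$-chain of $O$ whose support lies in $\O\times V$. A \emph{solution} on an open subset of $\{\psi>0\}$ is a current with the following local form. Near a point outside $\Gamma$ it is a chain. Near $(p,v)\in\Gamma$ it is $[\Sigma]\times[V]$ plus a chain, where $\Sigma$ is an admissible strip at $p$.

By \eqref{diff} the choice of $\Sigma$ does not matter. Solutions form a sheaf, they are supported in $F$, and the difference of two solutions is a chain.

\subsection{Crossing a level set}

We use Rothstein's theorem in the following form (see \cite{R}, \cite{ST} and \cite[Chapter 2]{Siu}).

\medskip\noindent
\emph{Let $D'\subset D$ be non-empty polydiscs in $\C^s$, let $P'\Subset P$ be concentric polydiscs in $\C^l$, and put
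$$\mathcal H=\big(D\times(P\setminus\oli{P'})\big)\cup(D'\times P).$$
Every analytic subset of $\mathcal H$ of pure dimension $s+1$ is the intersection with $\mathcal H$ of an analytic subset of $D\times P$ of pure dimension $s+1$.}
\medskip

We need the extension to stay inside $\O\times V$.

\begin{lemma}\label{cross}
Let $\varphi$ be smooth on a neighborhood $O$ of $x_0\in\C^N$, with $\varphi(x_0)=t$. Assume that its Levi form at $x_0$ has at least $N-s+1$ positive eigenvalues.
\begin{enumerate}
\item[\emph{(i)}] Every analytic germ of dimension $s+1$ at $x_0$ contains a germ of positive dimension on which $\varphi>t$ except at $x_0$.
\item[\emph{(ii)}] If $Z$ is a chain on $O\cap\{\varphi>t\}$, there is a chain $Z^*$ on a neighborhood $Q$ of $x_0$ with $Z^*=Z$ on $Q\cap\{\varphi>t\}$. The germ of $Z^*$ at $x_0$ is unique.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose affine coordinates $(\xi,\eta)\in\C^{s-1}\times\C^{N-s+1}$ centered at $x_0$, and shrink $O$, so that $\varphi$ is strictly plurisubharmonic in $\eta$. Write $\|\cdot\|$ for the maximum norm. Taylor's formula gives a holomorphic polynomial $h$ with $h(0)=0$, and small $a,r>0$, such that
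\begin{equation}\label{levi}
\varphi(0,\eta)\geq t+\re h(\eta)+a|\eta|^2\qquad\text{for }\|\eta\|\leq r.
\end{equation}
Let $f=(\xi,h(\eta))$, a map to $\C^s$. Intersecting a germ with $\{f=0\}$ proves (i). Applying (i) to the support of the difference of two extensions proves the uniqueness in (ii).

By \eqref{levi} and compactness, there is a polydisc $D\subset\C^s$ of small radius $\delta$ about $0$ such that $\varphi>t$ on $\{f\in\oli D,\ r/2\leq\|\eta\|\leq r\}$. For the same reason there is a polydisc $D'\Subset D$ about $(0,\delta/2)$ such that $\varphi>t$ on $\{f\in\oli{D'},\ \|\eta\|\leq r\}$. Put
$$Q=\{f\in D,\ \|\eta\|<r\},\qquad H=\{x\in Q:\ \|\eta\|>r/2\ \text{ or }\ f\in D'\}.$$
We may assume $Q\Subset O$. Then $\oli H\cap\supp Z$ is a compact subset of $\O\times V$.

Since $\O$ is Stein, there is a proper holomorphic map $\Phi:\O\to\C^L$. After rescaling, $\|\Phi(z)\|<r/2$ on $\oli H\cap\supp Z$. The map
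$$\iota(x)=\big(f(x),(\eta,\Phi(z))\big)$$
embeds $\O\times V$ as a closed analytic subset of $\C^s\times\C^l$, where $l=N-s+1+L$. Let $P,P'\subset\C^l$ be the polydiscs of radii $r$ and $r/2$ about $0$, and let $\mathcal H$ be as above.

Let $A$ be a union of components of $\supp Z$. The set $\iota(A\cap H)=\iota(A\cap\oli H)\cap\mathcal H$ is closed and analytic in $\mathcal H$. Let $\widetilde A\subset D\times P$ be its Rothstein extension. The non-empty fibres over $D$ of a component of $\widetilde A$ have positive dimension, so they are not compact. Hence each component meets $\mathcal H$, and therefore lies in $\iota(\O\times V)$.

Put $A^*=\iota^{-1}(\widetilde A)$. We have $\|\Phi\|\leq r/2$ on $A^*$, since a point violating this would be mapped into $\widetilde A\cap\mathcal H=\iota(A\cap H)$. As $\Phi$ is proper, $A^*$ is closed in $Q$. So $A^*$ is an analytic subset of $Q$ of pure dimension $s+1$, it lies in $\O\times V$, and $A^*\cap H=A\cap H$.

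Only finitely many multiplicities of $Z$ occur on $\oli H$. We group the components by multiplicity and extend each group. This gives a chain $Z^*$ on $Q$ equal to $Z$ on $H$.

Finally, let $Y$ be the support of $Z^*-Z$ in $Q\cap\{\varphi>t\}$. It lies in $\{\|\eta\|\leq r/2\}$. If $y\in Y$, the set $Y\cap\{f=f(y),\ \varphi\geq\varphi(y)\}$ is compact, so $\varphi$ attains a maximum on $Y\cap\{f=f(y)\}$. But this analytic set has positive dimension at each point, and $\varphi$ is strictly plurisubharmonic on it because $\xi$ is constant. Hence $Y=\emptyset$.
\end{proof}

\subsection{The boundary problem for $M\times V$}

\begin{proposition}\label{sweep}
There is a solution on $\{\psi>0\}$ whose support is tame.
\end{proposition}

\begin{proof}
Fix $c>0$ and write $B_R=\{|x|<R\}$. Choose $R$ with $\Gamma\cap\{\psi\geq c/2\}\subset B_R$. Put $B=B_{R+2}$ and $\varphi=\psi+\e|x|^2$, where $0<\e(R+2)^2<c/2$. Then $\psi>c/2$ on $B\cap\{\varphi\geq c\}$, and so
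\begin{equation}\label{inside}
\Gamma\cap B\cap\{\varphi\geq c\}\subset B_R.
\end{equation}
Since $q\leq m$, Lemma \ref{cross} applies to $\varphi$ at each point of $F\cap B\cap\{c\leq\varphi<\infty\}$.

Choose $t_0>c$ larger than all values of $\varphi$ on $\Gamma\cap\{\psi\geq c/2\}$. Call $t\in[c,t_0]$ \emph{good} if there is a solution on $O_t=B\cap\{\varphi>t\}$ supported in $\oli B_R\cap\{\varphi\leq t_0\}$. Such a solution is unique. Indeed, $\varphi$ would attain a maximum on the support of a non-zero difference, against Lemma \ref{cross}(i). The value $t_0$ is good, with the zero solution. By uniqueness the solutions patch together, so the infimum $t$ of the good values is good. Let $T$ be the solution on $O_t$. In the first two steps we assume $t>c$ and reach a contradiction.

\emph{Step 1. Extension below the level $t$.} Near each $x\in B\cap\{\varphi=t\}$ there is a solution which agrees with $T$ on $\{\varphi>t\}$, and its germ at $x$ is unique. If $x\notin F$, it is zero. If $x\in F\setminus\Gamma$, apply Lemma \ref{cross}(ii) to $T$. If $x\in\Gamma$, apply it to $T-[\Sigma]\times[V]$, with $\Sigma$ given by Corollary \ref{strips}. By \eqref{inside}, this germ is zero when $|x|>R$.

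By uniqueness, these germs and $T$ form a section of the sheaf of solutions over $B\cap\{\varphi\geq t\}$, which is closed in $B$. Such a section extends to an open neighborhood \cite[Th\'eor\`eme II.3.3.1]{G}. By compactness, there is $t'\in(c,t)$ such that the extension is defined near $\oli B_{R+1}\cap\{\varphi\geq t'\}$ and vanishes near $bB_{R+1}\cap\{\varphi\geq t'\}$. Continuing it by zero outside $B_{R+1}$, we get a solution $T'$ on $O_{t'}$ supported in $\oli B_{R+1}\cap\{\varphi\leq t_0\}$.

\emph{Step 2. Control of the support.} Let $t''\in(t',t)$. The set $K=\supp T'\cap\{\varphi\geq t''\}$ is compact. Suppose that $|x|$ attains on $K$ a maximum larger than $R$, at $x_0$. Then $x_0\notin\Gamma$, so $\supp T'$ is analytic of dimension $s+1$ near $x_0$. By Lemma \ref{cross}(i), $K$ contains an analytic germ of positive dimension at $x_0$. This is impossible, since $|x|^2$ is strictly plurisubharmonic. Hence $K\subset\oli B_R$ and $t''$ is good, a contradiction.

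\emph{Step 3. Letting $c$ tend to $0$.} We have proved that $c$ is good. Restrict the solution on $O_c$ to $B\cap\{\psi>c\}$ and continue it by zero. Since $\Gamma\cap\{\psi>c\}\subset B_R$, this gives a solution $T_c$ on $\{\psi>c\}$. Its support is bounded, and $\psi$ is bounded on it.

Let $c<c'$, and let $Y$ be the support of the chain $T_c-T_{c'}$ on $\{\psi>c'\}$. Lemma \ref{max} gives $\psi\leq c''$ on $Y$ for every $c''>c'$, so $Y=\emptyset$. Thus the $T_c$ define a solution on $\{\psi>0\}$, and its support is tame.
\end{proof}

\subsection{From $M\times V$ to $M$}

Let $O\subset\C^n$ be open and let $Z$ be a chain on $O\times\C^k$. If $A\subset O$ is an irreducible analytic set of dimension $m+1$, then $A\times V$ is irreducible of dimension $s+1$. Let $n_A$ be its multiplicity in $Z$, and put
$$Z^\flat=\sum_A n_A[A].$$
This is a holomorphic $(m+1)$-chain of $O$. It depends additively on $Z$, and $(\supp Z^\flat)\times V\subset\supp Z$.

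\begin{lemma}\label{flat}
The map $Z\mapsto Z^\flat$ commutes with restriction to open subsets $O'\subset O$.
\end{lemma}

\begin{proof}
We may assume $Z=[Y]$ with $Y$ irreducible. The claim is clear if $Y=A\times V$. So it suffices to show that $Y$ has this form whenever it contains $A'\times V$, with $A'\subset O'$ analytic of dimension $m+1$. The set
$$\{z\in O:\ \{z\}\times V\subset Y\}=\bigcap_{v\in V}\{z\in O:\ (z,v)\in Y\}$$
is analytic and contains $A'$. Hence it has an irreducible component $A$ of dimension at least $m+1$. From $A\times V\subset Y$ and $\dim Y=m+1+d$ we get $Y=A\times V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
Let $T$ be given by Proposition \ref{sweep}. It is supported in the closed set $F$, and $F\cap\{\psi>0\}=F\cap(X\times\C^k)$ by (a). So we may regard $T$ as a current on $X\times\C^k$. It is a chain over $X\setminus M$, and there we put $T_0=T^\flat$.

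Let $\Sigma$ be an admissible strip in a neighborhood $O$ of $p\in M$. Then $Z=T-[\Sigma]\times[V]$ is a chain on the whole of $O\times\C^k$. By Lemma \ref{flat}, $T_0=[\Sigma]+Z^\flat$ on $O\setminus M$. Thus $T_0$ has locally finite mass near $M$, and its trivial extension to $X$ satisfies (i) and (ii). The set $(\supp T_0)\times V$ is a closed subset of $\supp T$, which gives (iii).
\end{proof}

Theorem \ref{chain} is case (A) of Theorem \ref{global}, with $X=\C^n$. In case (B) we obtain more.

\begin{corollary}\label{variety}
In case \emph{(B)}, let $M$ satisfy $(\star_q)$ in $X$ with $q\leq m$. Then there is a subvariety $W$ of $\O\cap X$ with $bW=M$ in $X$. No component of $W$ is closed in $X$, and $\dim\Sing W\leq q-1$.
\end{corollary}

\begin{proof}
In Theorem \ref{global}(ii), the support of $Z$ is closed near $p$ and lies in $\O$, while $p\in b\O$. So $Z=0$ near $p$, and $W=\supp T_0\setminus M$ satisfies $bW=M$ in $X$.

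Let $A\subset W$ be an irreducible closed analytic subset of $X$. Then $A\times V$ is tame, and Lemma \ref{max} gives $\dim A<q$. This excludes components of $W$ which are closed in $X$. It also applies to the components of $\Sing W$, which are closed in $X$ because $W$ is smooth near $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If (ii) holds, Corollary \ref{variety} provides $W$ and the bound on its singular locus. Let $W'$ be another variety with $bW'=M$ and no component closed in $\C^n$. Each component of $W'$ has a limit point in $M$, so it contains an open piece of the admissible strip at that point. Hence it is a component of $W$. By symmetry, $W'=W$.

Conversely, assume (i) and let $p\in M$. With the notation of Section \ref{local}, $\oli W$ is parametrized near $p$ by a holomorphic extension $\widehat g$ of $g$ to one side of $S$. Let $\nu$ be the unit normal at $0$ pointing into that side. By \cite{DF}, for every $\theta\in(0,1)$ there is a smooth local defining function $\rho$ of $\O$ such that $-(-\rho)^\theta$ is plurisubharmonic in $\O$ near $p$. Take $\theta=2/3$ and apply Hopf's lemma to $-(-\rho\circ\widehat g)^{2/3}$. We get $-\rho(\widehat g(t\nu))\geq ct^{3/2}$ for small $t>0$, with $c>0$. Since $\rho\circ\widehat g$ is smooth up to $S$, its differential at $0$ is not zero. So $T_p(M)+iT_p(M)\not\subset T_p(b\O)$, which is (ii).
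\end{proof}

\begin{remark}
Components closed in $\C^n$ must be excluded to have uniqueness, even under $(\star)$. Take $\O=\{|w|^2e^{|z|^2}<1\}\subset\C^{m+1}\times\C$ and $M=\{|z|=1,\ w=e^{-1/2}\}$. The hyperplane $\{w=0\}$ can be added to the ball bounded by $M$.
\end{remark}

\section{Conditions at Infinity}

\subsection{Sufficient conditions}

\begin{proposition}\label{cond}
Let $M\subset\oli\O$ be closed in $\C^n$.
\begin{enumerate}
\item[\emph{(i)}] $(P_q)$ implies $(D_q)$, and $(D_q)$ implies $(\star_q)$.
\item[\emph{(ii)}] If $V\subset\C^n$ is analytic of codimension $q-1$ and $\dist(z,V)\to\infty$ as $z\to\infty$ in $M$, then $(\star_q)$ holds. Here $V$ may meet $M$.
\item[\emph{(iii)}] If $\O$ is convex and contains no real line, then $(\star_1)$ holds.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Assume $(P_q)$ and take an irreducible component of codimension $q$ of the algebraic set. After a projective transformation close to the identity, it still misses the closure of $M$ and it does not lie at infinity. Let $V$ be its affine part. Suppose that $z_j\in M$ tends to infinity, $v_j\in V$, and $|z_j-v_j|$ is bounded. Then the two sequences have a common limit point in $\C\P^n$, which is impossible. So $(D_q)$ holds.

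Assume $(D_q)$. Passing to a component, we may take $V$ irreducible of dimension $d=n-q$. Put $\psi=|z-v|^{-2}$. Then (a) is clear, and (c) restates $(D_q)$. The function $|u|^{-2}$ on $\C^n\setminus\{0\}$ is strictly subharmonic on each punctured complex line through $0$. So its Levi form has at most $n-1=q+d-1$ negative eigenvalues. The same holds for its pull-back $\psi$ under $u=z-v$.

(ii) Take $V$ irreducible and $\psi=(1+|z-v|^2)^{-1}$. Its Levi form has rank at most $n=q+d-1$.

(iii) There is a real linear function $\ell$ which tends to $+\infty$ at infinity on $\oli\O$. Take for $V$ a point and put $\psi=e^{-\ell}$.
\end{proof}

\begin{example}\label{E0}
Condition $(D_1)$ does not imply $(P_m)$. Write $z=(z',z_n)$, let $\O=\{\re z_n>\log(1+|z'|^2)\}$, and let $M$ be the intersection of $b\O$ with the space of the last $m+1$ coordinates. Then $(D_1)$ holds with $V=\{z_n=-1\}$. On the other hand, the closure of $M$ contains a whole $\C\P^m$ at infinity. So it meets every algebraic set of codimension at most $m$.
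\end{example}

\subsection{Sharpness}

\begin{example}\label{E1}
Theorem \ref{main} fails under $(P_{m+1})$, for all $m\geq1$ and $n\geq m+2$. Put
$$f=z_1z_2-1,\qquad \rho=\log|f|^2+|z|^2,$$
and define $\gamma:\C\times\C^m\to\C^{m+2}\times\{0\}\subset\C^n$ by
$$\gamma(t,w)=\big(e^{it},\ (1+e^{-t})e^{-it},\ w,\ 0\big).$$
Since $f\circ\gamma=e^{-t}$, the map $\gamma$ is an injective immersion and $\rho\circ\gamma=|\gamma|^2-2\re t$. Let $c<0$ be a regular value of $\rho$ and of $\rho\circ\gamma$. The component $\O$ of $\{\rho<c\}$ which contains $\{f=0\}$ is strongly pseudoconvex, and $|f|\leq e^{c/2}<1$ on $\oli\O$.

For large $t_1$, the set $\{\re t>t_1,\ |\mathrm{Im}\,t|<1,\ |w|<1\}$ lies in a component $G$ of $\{\rho\circ\gamma<c\}$. The image $\gamma(G)$ is connected and accumulates on $\{f=0\}$, so it lies in $\O$. The boundary $bG$ is not empty, and along it
$$2\re t=|\gamma|^2-c,\qquad |z_1|=e^{-\mathrm{Im}\,t},\qquad |z_2|\geq(1-e^{c/2})e^{\mathrm{Im}\,t}.$$
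So $\gamma$ is proper on $bG$. Let $M$ be a component of $\gamma(bG)$. It is a closed, connected, real analytic, maximally complex $(2m+1)$-submanifold of $b\O$, and it satisfies (ii) of Theorem \ref{main}.

By counting dimensions, a generic line $L\subset\C^{m+2}$ with direction $(1,1,0,\dots,0)$ misses $M$. All limit points of $M$ at infinity satisfy $z_1z_2=0$, because $f$ is bounded on $M$. Hence the projective closures of $M$ and of $L\times\C^{n-m-2}$ are disjoint. This is $(P_{m+1})$.

Suppose that $bW=M$. Then $W$ contains an open piece of $\gamma(G)$, by uniqueness of admissible strips, and so it contains $\gamma(G)$. For $(t,w)$ near $0$ and $j$ large, the points $\gamma(t+2\pi j,w)$ of $W$ are distinct and lie on one line parallel to the $z_2$-axis. They converge to $(e^{it},e^{-it},w,0)\in\O$. So $W$ contains a disc of fixed radius in each of these lines. The discs fill an open subset of $\C^{m+2}$, against $\dim W=m+1$.
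\end{example}

\begin{example}\label{E2}
Use coordinates $(z,\zeta,w)\in\C^m\times\C\times\C$. Let $A$ be the graph
$$w=\exp\frac1{\zeta(\zeta-2)},\qquad \zeta\neq0,2,$$
and let $M=A\cap\{|\zeta|=1\}$. This manifold satisfies (ii) of Theorem \ref{main} for $\O=\{|\zeta|<1\}$. Each of the following sets fails just one requirement of $(D_m)$:
\begin{itemize}
\item $\{z=0\}$ has codimension $m$ and its distance tends to infinity along $M$, but it meets $M$;
\item $\{z_1=\dots=z_{m-1}=\zeta=0\}$ has codimension $m$ and stays at distance at least $1$ from $M$, but the distance does not tend to infinity;
\item $\{z=0,\ \zeta=0\}$ has codimension $m+1$, and gives $(P_{m+1})$.
\end{itemize}
Yet $M$ bounds no holomorphic chain $T$ of locally finite mass. Indeed, orient $M$ as the boundary of $A^+=A\cap\{|\zeta|<1\}$. On $\{\zeta\neq0,2\}$ the current $T-[A^+]$ would be closed, locally rectifiable and of bidimension $(m+1,m+1)$, with support of zero $(2m+3)$-measure. Such a current is a holomorphic chain \cite{HS}. Since $A$ is connected, the multiplicities of $T$ on the two parts of $A\setminus M$ would differ by one. So $\supp T$ would contain one of these parts. By Picard's theorem, an analytic set which contains this graph near $\{\zeta=0\}$ or $\{\zeta=2\}$ has interior points, a contradiction.
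\end{example}

\begin{example}\label{E3}
Let $2\leq q\leq m$, $n=m+2$, and $z=(z',z'')\in\C^{q-1}\times\C^{m-q+3}$. The domain
$$\O=\{|z''|^2e^{|z|^2}<1\}$$
is strongly pseudoconvex. Every closed submanifold of $b\O$ satisfies $(\star_q)$, with $V$ a point and $\psi=(1+|z'|^2)^{-1}$. So every closed maximally complex $(2m+1)$-submanifold of $b\O$ bounds a subvariety of $\O$. This is so although, for $q\geq3$, no holomorphic function has a compact level set through a point of $\{z''=0\}$, which puts these points beyond the reach of \cite{DS2}.

Let $W=\O\cap\{\sum_j(z''_j)^2=0\}$. The cone is transversal to $b\O$, as one sees by dilating $z''$, so $W$ has a smooth boundary $M$. The singular locus of $W$ is $\{z''=0\}$, of dimension $q-1$. Thus the bound in Theorem \ref{main} is attained. By the same theorem, $M$ does not satisfy $(\star_{q-1})$. In particular, no automorphism of $\C^n$ makes it satisfy $(\star)$.
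\end{example}

\end{document}
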